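\documentclass[12pt]{amsart}

\usepackage{amssymb, array, booktabs}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Ost}{\tilde{\mathrm{O}}^{+}(L)}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Universal holomorphic symplectic varieties]
{Unirationality and Kodaira dimension of universal holomorphic symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the moduli spaces of $n$-pointed
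Lehn-Lehn-Sorger-van Straten eightfolds, double EPW sextics and double EPW cubes
are unirational for $n\leq 6, 9, 6$ respectively,
and are rationally connected exactly for $n\leq 6, 10, 7$.
In the opposite direction, the moduli space of $n$-pointed varieties of $K3^{[m]}$ type,
with any $m\geq 2$ and any polarization, has Kodaira dimension $20$ as soon as $mn>28$.
The constant $28$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Six classical constructions give locally complete families of
polarized holomorphic symplectic varieties of $K3^{[m]}$ type:
\begin{itemize}
\item the Fano varieties of cubic fourfolds (BD, \cite{BD}),
\item the Debarre-Voisin fourfolds (DV, \cite{DV}),
\item the Lehn-Lehn-Sorger-van Straten eightfolds (LLSS, \cite{LLSS}),
\item the varieties of power sums of cubic fourfolds (IR, \cite{IR}),
\item the double EPW sextics (OG, \cite{OG1}),
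\item the double EPW cubes (IKKR, \cite{IKKR}).
\end{itemize}
Their moduli spaces $\M$ are unirational, but this property is lost when enough points are marked.
Ma \cite{Ma1} proved that the $n$-fold fiber product $\F_n$ of the universal family
is unirational for $n\leq 13, 5, 5, 1, 0, 0$,
and has Kodaira dimension $\kappa\geq 0$ for $n\geq 14, 6, 7, 6, 11, 16$, in the above order.
He also proved that $\kappa(\F_n)=\dim\M$ for large $n$,
for every lattice-polarized family with dominant and generically finite period map.
This leaves open the range of unirationality in the last four cases,
and gives no explicit bound for the stabilization.

We write $\M_n$ for the moduli space of $n$-pointed polarized varieties.
In the LLSS and EPW cases the varieties carry an involution,
and $\M_n$ is birationally the quotient of $\F_n$ by its diagonal action.
A universal family can be twisted by this involution, whereas $\M_n$ involves no choice.
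Our first result is the following.

\begin{theorem}\label{thm:main}
In the LLSS, OG and IKKR cases, $\M_n$ is unirational, rationally connected,
or of nonnegative Kodaira dimension in the following ranges.
\begin{center}
\begin{tabular}{cccc}
\toprule
 & LLSS & OG & IKKR \\ \midrule
unirational & $n\leq 6$ & $n\leq 9$ & $n\leq 6$ \\ \midrule
rationally connected & $n\leq 6$ & $n\leq 10$ & $n\leq 7$ \\ \midrule
$\kappa\geq 0$ & $n\geq 7$ & $n\geq 11$ & $n\geq 8$ \\ \bottomrule
\end{tabular}
\end{center}
In the LLSS case the same holds for the space $\F_n$ of \cite{Ma1}.
\end{theorem}

The first row replaces the bounds $5, 0, 0$ of \cite{Ma1}.
The last row, whose first two entries go back to \cite{Ma1}, shows that the second row is optimal.
Thus the unirationality problem is settled for every $n$ in these three families,
with two exceptions: for $\M_{10}$ in the OG case and $\M_7$ in the IKKR case
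we prove rational connectedness, but not unirationality.

Our second result makes the stabilization effective,
simultaneously in all dimensions and for all polarizations.

\begin{theorem}\label{thm:uniform}
Let $\M$ be any irreducible component of a moduli space of
polarized varieties of $K3^{[m]}$ type, $m\geq 2$.
Then $\kappa(\M_n)\geq 0$ if $mn\geq 28$, and
\[
\kappa(\M_n)=20 \quad \text{if } mn>28.
\]
The same holds for $\F_n$, for every family of such varieties
with dominant and generically finite period map.
The strict inequality cannot be weakened, since $\kappa(\F_{14})=0$ in the BD case.
\end{theorem}

In particular $15$ points always suffice, and one point suffices when $m\geq 29$.
The last result holds for all deformation types.

\begin{theorem}\label{thm:RC}
Let $\F\to\M$ be a smooth projective family of holomorphic symplectic varieties
whose Kodaira-Spencer map is generically injective.
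If $\M$ is rationally connected and $\F_n$ is uniruled, then $\F_n$ is rationally connected.
The same holds for $\M_n$ when $\M$ is a rationally connected component of
a moduli space of polarized holomorphic symplectic varieties.
\end{theorem}

This applies to all six families, including the IR case,
where we do not determine the transition point.

To prove unirationality, we represent the marked points by rational curves on a Fano fourfold,
as is done in \cite{Ma1} for cubic fourfolds.
In the EPW cases we use conics and twisted cubics on Gushel-Mukai fourfolds,
relying on Iliev-Manivel \cite{IM} and Feyzbakhsh-Guo-Liu-Zhang \cite{FGLZ}.
In our range, disjoint curves impose too many conditions on the fourfold.
However, each curve moves in a linear system without changing the point it represents.
We use this freedom to make the curves meet, and each node saves one condition.
The remaining conditions are shown to be independent by the Horace method \cite{Hir}.

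Theorem \ref{thm:uniform} combines the construction of canonical forms in \cite{Ma1}
(see \cite{Ma2} for $K3$ surfaces)
with the low weight cusp form method of Gritsenko-Hulek-Sankaran \cite{GHS1},
which was applied to the unpointed spaces of $K3^{[m]}$ type in \cite{BBBF}.
The idea of correcting the character of a quasi-pullback by a Gritsenko lift
comes from the IKKR case of \cite{Ma1}.
Our task is to keep the weight at most $48$ for all lattices.

After the preliminaries in \S\ref{sec:prelim},
the bounds in Theorem \ref{thm:uniform} are proved in \S\ref{sec:cusp}.
Their optimality and Theorem \ref{thm:RC} are proved in \S\ref{sec:RC}.
In \S\ref{sec:curves} we give a criterion for unirationality,
and the proof of Theorem \ref{thm:main} is completed in \S\ref{sec:LLSS} and \S\ref{sec:EPW}.

We work over $\C$. Holomorphic symplectic varieties are smooth, projective and irreducible symplectic.
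Kodaira dimension and rational connectedness refer to smooth projective models.
The root lattices $A_k, D_k, E_k$ are \emph{positive-definite}, $U$ is the hyperbolic plane,
and $A_L=L^{\vee}/L$ is the discriminant group of a lattice $L$.
The linear span of a projective variety $Z$ is denoted by $\langle Z\rangle$.


\section{Preliminaries}\label{sec:prelim}

\subsection{Varieties of $K3^{[m]}$ type}\label{ssec:lattice}

Let $(X,h)$ be a polarized variety of $K3^{[m]}$ type with $m\geq 2$,
and let $\M$ be the component of the moduli space containing it.
The lattice $H^2(X,\Z)$ is the orthogonal complement of a primitive vector $v$ of norm $2m-2$
in the even unimodular lattice of signature $(4,20)$.
Every monodromy operator extends to this lattice and sends $v$ to $\pm v$ (\cite[\S 9]{Mar}).
Let $\Lambda$ be the saturation of $\Z v+\Z h$. It is even and positive-definite of rank $2$.
By \cite[Theorem 1.14.2]{Ni}, the polarized Beauville lattice $L=\Lambda^{\perp}$ can be written as
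\[
L=2U\oplus 2E_8(-1)\oplus\Lambda(-1),
\]
compatibly with the gluing isomorphism $A_L\simeq A_{\Lambda}$.

Let $\tau$ be the reflection $(v,h)\mapsto(-v,h)$ if it preserves $\Lambda$, and the identity otherwise.
It acts on $L$ through the last summand.
Let $\D$ be the Hermitian symmetric domain of $L$,
and $\Ost$ the group of isometries preserving $\D$ and acting trivially on $A_L$. We put
\[
\Gamma=\langle \Ost,-\id,\tau\rangle,\qquad G=\Gamma/\Ost.
\]
Then $G$ is an elementary abelian $2$-group of order at most $4$ which acts faithfully on $A_L$.
A monodromy operator fixing $h$ acts on $\Lambda$ by $\id$ or $\tau$, so it acts on $L$ by an element of $\Gamma$.
Hence we have a dominant, generically finite period map $\M\to\Gamma\backslash\D$.

For a very general member of $\M$, every birational automorphism is biregular and fixes $h$.
The automorphism group is trivial or generated by an antisymplectic involution (\cite[\S 4]{De}).

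\subsection{Modular forms}\label{ssec:modular}

We regard modular forms as homogeneous functions on the affine cone over $\D$.
Three known facts will be used.

First, take a primitive embedding $\Lambda\subset E_8$.
Let $N$ be the orthogonal complement and $r(N)$ its number of roots.
Then $L$ embeds in $II_{2,26}$ with orthogonal complement $N(-1)$.
The quasi-pullback $\Phi_N$ of the Borcherds form $\Phi_{12}$
is a nonzero modular form for $\Ost$ of weight $12+r(N)/2$ and character $\det$.
It vanishes on $\delta^{\perp}\cap\D$ for every root $\delta$ of $II_{2,26}$ outside $N(-1)$,
and it is a cusp form if $r(N)>0$ (\cite{BKPSB}, \cite[\S 8]{GHS2}).
The group $G$ acts on the forms of character $\det$ for $\Ost$ by $F\mapsto\det(g)\,F\circ g^{-1}$.

Second, let $\rho_L$ be the Weil representation of $\mathrm{SL}_2(\Z)$ on $\C A_L$.
For $k\geq 3$ the Gritsenko lifting is an injective $G$-equivariant map
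\[
M_k(\rho_L)\hookrightarrow M_{k+9}(\Ost)
\]
(\cite{Gr}, \cite[Theorem 14.3]{Bo}).
Through $A_L\simeq A_N$, the vector-valued theta series $\theta_N$ belongs to $M_3(\rho_L)$.

Third, let $\rho\neq 0$ be a subrepresentation of $\rho_L$.
The modular forms with values in $\rho$ form a free module of rank $\dim\rho$
over the ring of scalar modular forms.
The sum of the weights of the generators is $12$ times the sum of the $\dim\rho$ exponents at the cusp,
which lie in $[0,1)$ (\cite[Theorem 5.5]{CF}).
As $\rho$ has finite image, these weights are nonnegative.
Multiplying by the Eisenstein series of weight $4$ if necessary, we obtain
\begin{equation}\label{eqn:eleven}
M_k(\rho)\neq 0\quad\text{for some } 3\leq k\leq 11.
\end{equation}


\section{Cusp forms and pluricanonical forms}\label{sec:cusp}

We keep the notation of \S\ref{sec:prelim}.
Call a nonzero cusp form for $\Gamma$, with a character of finite order, \emph{admissible}
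if it vanishes on the mirrors of all reflections in $\Gamma$
and its character is trivial on the rational Eichler transvections contained in $\Gamma$.
A nonzero cusp form for $\Gamma$ with character $\det$ is admissible.

\begin{proposition}\label{prop:criterion}
Suppose that there is an admissible form of weight $k$.
Then $\kappa(\M_n)\geq 0$ if $20+mn\geq k$, and $\kappa(\M_n)=20$ if $20+mn>k$.
\end{proposition}

\begin{proof}
There is a projective toroidal compactification $\bar S$ of $\Gamma\backslash\D$
with canonical quotient singularities (\cite[Theorem 2.1]{GHS1}, \cite[Appendix]{Ma3}).
Let $\lambda$ be the $\Q$-line bundle of modular forms of weight $1$,
$\Delta$ the boundary divisor, and $R$ the branch divisor.
Since $-\id\in\Gamma$, the divisor $R$ comes from the mirrors of the reflections in $\Gamma$,
and there is no irregular cusp (\cite{GHS1}, \cite{Ma4}). Hence
$K_{\bar S}=20\lambda-\Delta-R/2$.
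An admissible form shows that $k\lambda-\Delta-R/2$ is $\Q$-effective.
As $\lambda$ is big, $K_{\bar S}+mn\lambda$ is $\Q$-effective if $20+mn\geq k$, and big if $20+mn>k$.
Iitaka's inequality gives $\kappa(\M_n)\leq 20$.
So it suffices to show that, for sufficiently divisible even $j$, pullback defines a map
\[
H^0(\bar S, j(K_{\bar S}+mn\lambda))\hookrightarrow H^0(\bar\M_n, jK_{\bar\M_n}),
\]
where $\bar\M_n$ is a smooth projective model of $\M_n$. We may assume $n\geq 1$.

The fiber of $\lambda^{\otimes mn}$ at the period of $X$ is $H^0(K_{X^n})$.
Thus a section $s$ on the left defines a rational $j$-canonical form $\varphi$ on $\bar\M_n$.
Locally over a general point of $\M$, the space $\M_n$ is either a smooth family of varieties $X^n$,
on which $\varphi$ is holomorphic, or the quotient of such a family by an involution.
The fixed locus of the involution is empty or of codimension $mn\geq 2$,
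so the quotient has canonical singularities.
Therefore $\varphi$ has no pole along a divisor dominating $\M$.

Let $E\subset\bar\M_n$ be any other prime divisor.
Choose a resolution $S\to\bar S$ such that $E$ dominates a divisor of $S$.
Let $t$ be a local equation of that divisor at a general point, and put $e=\mathrm{ord}_E(t)\geq 1$.
Since $\bar S$ has canonical singularities, locally $s=\eta\otimes\xi$,
where $\eta$ is a holomorphic $j$-canonical form on $S$ and $\xi$ is a generator of $jmn\lambda$.
By the Fujiki relation, the integral of $|\varphi|^{2/j}$ along the fibers
is a constant multiple of $\|\xi\|^{2/j}|\eta|^{2/j}$, where $\|\xi\|$ is the Petersson norm.
This norm is bounded by a power of $|\log|t||$ (\cite{Mu}).
Hence $|t|^{-2c}|\varphi|^{2/j}$ is integrable near a general point of $E$ for every $c<1$.
This means $\mathrm{ord}_E(\varphi)/j-ce>-1$.
Letting $c\to 1$, we obtain $\mathrm{ord}_E(\varphi)\geq j(e-1)\geq 0$.
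\end{proof}

\begin{proposition}\label{prop:48}
There is always an admissible form of weight at most $48$.
If $\Lambda\simeq 2A_1$, there is one of weight $42$.
\end{proposition}

\begin{proof}
By \cite[Theorem 1.12.4]{Ni}, $\Lambda\oplus A_1$ embeds primitively in $E_8$.
This gives a primitive embedding of $\Lambda$ with $r(N)>0$.
Since $N$ has rank $6$, either $r(N)\leq 32$, or the root system of $N$ is one of
\[
E_6,\quad D_6,\quad A_6,\quad D_5+A_1,\quad D_5,
\]
with $72, 60, 42, 42, 40$ roots respectively.

\smallskip
\emph{Case 1: $0<r(N)\leq 32$.}
The cusp form $\Phi_N$ has weight at most $28$.
Choose a character $\chi$ of $G$ such that the $\chi$-component $\Phi_{\chi}$ of $\Phi_N$ is nonzero.
At most two elements $g\in G$ have $\chi(g)=-1$, and a group is not the union of two proper subgroups.
So some element of $A_L$ is fixed by none of these $g$, and the $\chi$-part of $\C A_L$ is nonzero.
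By \eqref{eqn:eleven} and the Gritsenko lifting,
there is a modular form $\Psi\neq 0$ for $\Gamma$ of character $\chi$ and weight at most $20$.
Then $\Phi_{\chi}\Psi$ is a cusp form for $\Gamma$ of character $\det$ and weight at most $48$.

\smallskip
\emph{Case 2: the root system is $E_6$, $D_6$, $A_6$ or $D_5+A_1$.}
For these root lattices every discriminant class has a representative of norm less than $2$:
the largest minimal norms are $4/3$, $3/2$, $12/7$, $7/4$.
In particular the discriminant form has no nonzero isotropic element, and $N$ is the root lattice itself.

Let $x\in L$ be a primitive vector of negative norm defining a reflection of $L$.
Then $x^{*}=2x/(x,x)$ lies in $L^{\vee}$ and has norm in $[-2,0)$.
Choose $y\in N(-1)^{\vee}$ of norm in $(-2,0]$ with $x^{*}+y\in II_{2,26}$.
The norm of $x^{*}+y$ is even and lies in $(-4,0)$, so this vector is a root.
Hence $\Phi_N$ vanishes on $x^{\perp}$.
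The set of these mirrors is $\Gamma$-invariant, so every $G$-eigencomponent of $\Phi_N$ vanishes on all of them.

Since $A_L$ is anisotropic, every primitive isotropic vector of $L$ lies in an orthogonal summand $U$.
The rational Eichler transvections preserving $L$ therefore have integral translation vectors, and lie in $\Ost$.
Thus any nonzero eigencomponent of $\Phi_N$ is admissible.
Its weight is $48, 42, 33, 33$ respectively.
When $\Lambda\simeq 2A_1$ we have $N\simeq D_6$, which proves the second assertion.

\smallskip
\emph{Case 3: the root system is $D_5$.}
Now $\Phi_N$ has weight $32$, so it is fixed by $-\id$.
If its $G$-invariant component is nonzero, we are done.
Otherwise $\Phi_N$ is anti-invariant under $\tau$, and in particular
\begin{equation}\label{eqn:tau}
\tau\neq\pm\id \quad\text{on } A_{\Lambda}.
\end{equation}
If $\tau\theta_N\neq\theta_N$, the product of $\Phi_N$ with the lift of $\theta_N-\tau\theta_N$
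has weight $44$ and character $\det$ for $\Gamma$.
So we assume $\tau\theta_N=\theta_N$, and construct another embedding of $\Lambda$ to which Case 1 applies.

We have $\Lambda\subset D_5^{\perp}=D_3\subset\Z^3$.
Write $\Lambda=D_3\cap w^{\perp}$ with $w$ primitive in $D_3^{\vee}$.
Then $(w,w)>1$, because the values $3/4$ and $1$ give $N=E_6$ and $N=D_6$.
Choose $a\in D_3$ with $(a,w)=1$, and write $a=a_0+w_0$ with $a_0\in\Lambda^{\vee}$ and $w_0=w/(w,w)\in N^{\vee}$.
The gluing identifies the classes $[a_0]$ and $[w_0]$.
Since $D_5^{\vee}$ has minimum $1$, every vector of $N^{\vee}$ of norm less than $1$ is orthogonal to $D_5$.
So $\pm w_0$ are the only vectors of $N^{\vee}$ of norm $(w_0,w_0)$,
and $\tau\theta_N=\theta_N$ implies $\tau[a_0]=\pm[a_0]$.
As $D_3=\Lambda+\Z a$, it follows that $\tau$ extends to an involution of $D_3$ with $w\mapsto\pm w$.

Since $\mathrm{O}(D_3)=\{\pm1\}\times W(D_3)$,
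one of the two reflections $\pm\tau$ of $\Lambda$ extends to an involution in $W(D_3)$.
If this involution were the reflection in a root, that root would lie in $\Lambda$, contrary to \eqref{eqn:tau}.
So it is $\mathrm{diag}(1,-1,-1)$ after a permutation of coordinates, and its fixed vector $e_1$ lies in $\Lambda_{\Q}$.
Therefore $\Lambda$ is the even sublattice of $\Z e_1\oplus\Z y$ for a primitive vector $y\in\Z^3$ orthogonal to $e_1$.
We have $(y,y)\geq 3$, since the values $1$ and $2$ give the root systems $D_6$ and $D_5+A_1$.
Write $(y,y)-2=y_1^2+\cdots+y_4^2$ with $y_i\in\Z$.
In the standard coordinates of $E_8\supset D_8$, the assignment
\[
e_1\mapsto(1,0,\dots,0),\qquad y\mapsto(0,1,1,y_1,y_2,y_3,y_4,0)
\]
defines a primitive embedding $\Lambda\subset E_8$.
Let $s$ be the number of nonzero coordinates of the second vector, so that $3\leq s\leq 6$.
A root orthogonal to $\Lambda$ has the form $\pm e_i\pm e_j$ with $i,j\geq 2$.
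One of them is $e_2-e_3$, and their number is at most $2(7-s)(6-s)+s(s-1)\leq 30$.
We are now in Case 1.
\end{proof}

These two propositions prove the bounds for $\M_n$ in Theorem \ref{thm:uniform}.
They imply those for $\F_n$, which is generically finite over $\M_n$ and satisfies $\kappa(\F_n)\leq 20$.
In the OG and IKKR cases $L$ has determinant $4$ (\cite[\S 8]{Ma1}), so $\Lambda\simeq 2A_1$ and $mn\geq 22$ suffices for $\kappa\geq 0$.
With $m=4,2,3$ we obtain the last row of Theorem \ref{thm:main}.


\section{Rational connectedness}\label{sec:RC}

\subsection{Proof of Theorem \ref{thm:RC}}

We treat $\F_n$ and $\M_n$ together.
In the second case, choose a family $\F$ over a generically finite cover of $\M$,
so that $\F_n\dashrightarrow\M_n$ is dominant and generically finite.
Let $Z$ be a smooth projective model of the maximal rationally connected (MRC) quotient of the variety in question,
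and $f\colon\F_n\dashrightarrow Z$ the induced map.
By \cite{GrHS}, $Z$ is not uniruled.
By assumption $f$ has fibers of positive dimension,
and by uniqueness of the MRC quotient $\ker(df)$ is $\mathfrak{S}_n$-invariant.

Let $V=X^n$ be a general fiber of $\F_n$, with projections $p_i\colon V\to X$.
Degrees are taken with respect to the product polarization.
With $b=\dim\M$, we have an exact sequence
\begin{equation}\label{eqn:KS}
0\to T_V=\bigoplus_i p_i^{*}T_X\to T_{\F_n}|_V\to\Oh_V^{\oplus b}\to 0.
\end{equation}
Its connecting map $\C^b\to H^1(T_V)$ is the Kodaira-Spencer map, hence injective.
Let $\mathcal{T}\subset T_{\F_n}|_V$ be the saturated subsheaf defined by $\ker(df)$.
A general complete intersection curve $C\subset V$ avoids the indeterminacy locus of $f$.
We have $\deg f^{*}K_Z|_C\geq 0$, since otherwise $Z$ would be uniruled by \cite{MM}.
Along $C$, the quotient of $T_{\F_n}|_V$ by $\mathcal{T}$ is a subsheaf of $f^{*}T_Z$ of full rank.
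Hence $\deg\mathcal{T}\geq 0$.

The outer terms of \eqref{eqn:KS} are Hermite-Einstein bundles of degree $0$ for the Ricci-flat product metric.
Their subsheaves have degree $\leq 0$, and saturated subsheaves of degree $0$ are parallel subbundles (\cite[Chapter V]{Ko}).
It follows that both $\mathcal{T}\cap T_V$ and the image of $\mathcal{T}$ in $\Oh_V^{\oplus b}$ have degree $0$.
The $p_i^{*}T_X$ are inequivalent irreducible representations of the holonomy group,
so $\mathcal{T}\cap T_V$ is a sum of some of them.
By $\mathfrak{S}_n$-invariance it is $0$ or $T_V$.

Suppose that it is $0$. Then $\mathcal{T}$ embeds in $\Oh_V^{\oplus b}$ with degree $0$.
Its saturation is a nonzero constant subbundle, and agrees with $\mathcal{T}$ in codimension $1$.
Since $\mathcal{T}$ is reflexive, they agree everywhere.
So a nonzero section of $\Oh_V^{\oplus b}$ lifts to $T_{\F_n}|_V$, contrary to the injectivity of the connecting map.

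Therefore $T_V\subset\mathcal{T}$, and the map to $Z$ factors through $\M$.
Then $Z$ is rationally connected and not uniruled, so it is a point. \qed

\subsection{Fiber products of incidence varieties}

Let $\Pi$ be either $|\Oh_{\proj^5}(3)|$ or the Lagrangian Grassmannian $LG(\bigwedge^3\C^6)$, with hyperplane class $H$.
Then $K_{\Pi}=-aH$ with $a=56$ or $a=11$.
The $\mathrm{SL}_6$-stable locus of $\Pi$ has complement of codimension $\geq 2$.
Indeed, cubic fourfolds which are smooth or have one node are stable (\cite{La}).
So are the Lagrangian subspaces without decomposable vectors,
and the general member of the prime divisor of those containing one (\cite[\S 2]{OG2}).

Let $J$ be a projective $\mathrm{SL}_6$-variety with a surjective equivariant morphism $J\to\Pi$ whose general fiber is integral.
Assume that $J$ has a smooth invariant open set $J^{\circ}$, with complement of codimension $\geq 2$, such that
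\[
K_{J^{\circ}/\Pi}\sim_{\Q}cH.
\]
Let $\Pi'$ be the open set of stable points over which $J$ is flat. Its complement has codimension $\geq 2$.
Write $J_n\supset J_n^{\circ}$ for the $n$-fold fiber products of $J\supset J^{\circ}$ over $\Pi'$.

\begin{lemma}\label{lem:canonical}
Let $\tilde J\to J_n^{\circ}$ be an irreducible equivariant finite \'etale cover.
Let $q\colon\tilde J\dashrightarrow Z$ be a dominant $\mathrm{SL}_6$-invariant map
to a smooth projective variety of dimension $\dim\tilde J-35$.
If $nc<a$, then $Z$ is uniruled. If $nc=a$, then $\kappa(Z)\leq 0$.
\end{lemma}

\begin{proof}
By flatness, $J_n$ is integral, $J_n\setminus J_n^{\circ}$ has codimension $\geq 2$,
and $J_n^{\circ}$ is a local complete intersection with dualizing class $(nc-a)H$.
Let $V$ be the normalization of $J_n$ in the function field of $\tilde J$. It is projective over $\Pi'$.
Let $V^{\circ}\subset V$ be the set of smooth points over $J_n^{\circ}$ at which $q$ is defined.
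Its complement has codimension $\geq 2$.
The conductor shows that $(nc-a)H-K_{V^{\circ}}$ is $\Q$-effective.

Since the stabilizers are finite, the infinitesimal action gives a surjection $\Omega^1_{V^{\circ}}\to\Oh^{\oplus 35}$.
The map from $q^{*}\Omega^1_Z$ to its kernel is generically an isomorphism.
Taking determinants, we see that $K_{V^{\circ}}-q^{*}K_Z$ is effective. Thus
\[
(nc-a)H-q^{*}K_Z \ \text{ is $\Q$-effective on } V^{\circ}.
\]
If $nc=a$, the spaces $H^0(jK_Z)$ with $j$ sufficiently divisible embed in $H^0(\Oh_{V^{\circ}})=\C$.
Suppose that $nc<a$.
A general complete intersection curve of $\Pi$ lies in $\Pi'$, and its inverse image in $V$ is projective.
A general complete intersection curve $C$ of this inverse image lies in $V^{\circ}$ and has $H\cdot C>0$.
These curves pass through general points of $V$ and satisfy $q^{*}K_Z\cdot C<0$.
Hence $Z$ is uniruled by \cite{MM}.
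\end{proof}

\begin{corollary}
In the BD case, $\kappa(\F_{14})=0$.
\end{corollary}

\begin{proof}
Let $J=J^{\circ}\subset|\Oh_{\proj^5}(3)|\times G(2,6)$ be the incidence of cubics and lines.
Adjunction gives $c=4$, and $14\cdot 4=56$.
So $\kappa(\F_{14})\leq 0$. The opposite inequality is in \cite{Ma1}, and also in \S\ref{sec:cusp}.
\end{proof}

This completes the proof of Theorem \ref{thm:uniform}.


\section{Rational curves on Fano fourfolds}\label{sec:curves}

We consider fourfolds $Y\in|\Oh_P(e)|$ in a fivefold $P$.
In the LLSS case $P=\proj^5$.
In the other two cases $P\subset\proj^8$ is a smooth hyperplane section of $G(2,5)$,
so that $Y$ is a Gushel-Mukai fourfold.
The fivefold $P$ is covered by threefolds $\Sigma_g$ parametrized by a Grassmannian $\G$.
The numerical data are as follows.
\begin{center}
\begin{tabular}{ccccccc}
\toprule
 & $e$ & $\G$ & general $\Sigma_g$ & $d$ & $r$ & $n$ \\ \midrule
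LLSS & $3$ & $G(4,6)$ & $\proj^3$ & $3$ & $2$ & $6$ \\
OG & $2$ & $G(4,5)$ & quadric in $\proj^4$ & $2$ & $1$ & $8$ \\
IKKR & $2$ & $G(2,5)$ & $\proj^1\times\proj^2\subset\proj^5$ & $3$ & $1$ & $6$ \\ \bottomrule
\end{tabular}
\end{center}
In the last two cases $\Sigma_g=\Omega_g\cap P$,
where $\Omega_g\subset G(2,5)$ is the Schubert fourfold of $2$-planes contained in $g$ (OG),
or meeting $g$ nontrivially (IKKR). It has degree $d$.

By a \emph{standard curve} we mean a twisted cubic in the LLSS case,
and a smooth linear section of codimension $2$ of a smooth threefold $\Sigma_g$ in the other cases.
It is a rational normal curve of degree $d$, and it determines $g$.
(In the IKKR case the tautological subbundle restricts to $\Oh(-1)\oplus\Oh(-2)$, and the first summand spans $g$.)

For general $Y$, let $\Hi(Y)$ be the closure in the Hilbert scheme
of the locus of smooth rational curves of degree $d$ on $Y$.
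It is irreducible of dimension $\dim\G+r$.
Its MRC quotient $X(Y)$ is respectively the LLSS eightfold (\cite{LLSS}),
the double dual EPW sextic (\cite{IM}, see also \cite{DK3}),
and the double EPW cube (\cite[Theorems 1.1 and 1.2]{FGLZ}) associated with $Y$.
For $n$ as in the table, we put
\[
\Hi_n=\{\,(Y,C_1,\dots,C_n)\mid Y \text{ general},\ C_i\in\Hi(Y)\,\}.
\]

The map $\Hi(Y)\dashrightarrow X(Y)$ is unique up to birational automorphisms of $X(Y)$.
For very general $Y$ these are automorphisms of the polarized variety (\S\ref{ssec:lattice}).
So we have a well-defined dominant rational map $\Hi_n\dashrightarrow\M_n$.
In the LLSS case it factors through $\F_n$ (\cite[\S 6]{Ma1}).

In the OG case we gain one more point.

\begin{lemma}\label{lem:ninth}
In the OG case, $\Hi_8$ dominates $\M_9$.
\end{lemma}

\begin{proof}
Let $V_6$ be the space of quadrics through $Y\subset\proj^8$, and $V_5\subset V_6$ the hyperplane of Pl\"ucker quadrics.
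Sending a conic to the hyperplane of quadrics containing its plane
maps $\Hi(Y)$ onto the dual EPW sextic in $\proj V_6^{\vee}$.
Here $\Hi(Y)$ is the whole Hilbert scheme of conics, and $X(Y)$ is the Stein factorization of this morphism (\cite{IM}).
The $2$-planes containing the kernel of the $2$-form defining $P$ form a $\proj^3\subset P$.
The plane sections of $Y\cap\proj^3$ form a connected family of conics over $[V_5]$,
so they determine a point $x_Y\in X(Y)$.
By \cite[\S 3]{DK1}, a general EPW sextic with a general point on it
arises in this way from a general $Y$, the point being $[V_5]$.
Hence $Y\mapsto(X(Y),x_Y)$ dominates $\M_1$, and we take $x_Y$ as the ninth point.
\end{proof}

It is therefore enough to prove that $\Hi_n$ is unirational. We introduce a space $B$ of configurations.

In the LLSS case, $B$ parametrizes \emph{hexagons}:
twisted cubics $C_i$ and distinct points $p_i\in C_i\cap C_{i+1}$, with $i\in\Z/6$.
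The twisted cubics through two given points form a $12$-dimensional homogeneous space of a connected linear group.
So $B$ is smooth, irreducible and unirational, of dimension $30+6\cdot 12=102$.

In the other cases, $B$ parametrizes $n/2$ \emph{pairs},
each consisting of two standard curves and a common point $p$.
A pair is obtained by choosing $p\in P$ and then, for each curve,
a point of the Schubert variety $\{g\mid p\in\Omega_g\}$
and a subspace of codimension $2$ in $\langle\Sigma_g\rangle$ through $p$.
So $B$ is smooth and rational. Its dimension is $4\cdot 17=68$ (OG) or $3\cdot 25=75$ (IKKR).

We denote a point of $B$ by $D$, and regard it as the nodal curve obtained by gluing the $C_i$ at the chosen points.
Each $C_i$ carries $r$ nodes. We have
\[
h^0(\Oh_P(e))=56,\ 40,\ 40,\qquad h^0(\Oh_D(e))=54,\ 36,\ 39
\]
in the three cases.
Let $B^{\circ}\subset B$ be the open set where $H^0(\Oh_P(e))\to H^0(\Oh_D(e))$ is surjective, and put
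\[
I=\{\,(D,Y)\in B^{\circ}\times|\Oh_P(e)| \ \mid\ C_i\subset Y \text{ for all } i\,\}.
\]
For $(D,Y)\in I$, let $g_i\in\G$ be the point determined by $C_i$, and put $S_i=Y\cap\Sigma_{g_i}$.

\begin{proposition}\label{prop:unirational}
Suppose that there are $(D,Y)\in I$ and two components $C_i,C_j$ joined by a node,
such that $S_i$ is a smooth surface and $S_i\cap S_j$ is finite.
Then $\Hi_n$ is unirational.
\end{proposition}

\begin{proof}
The variety $I$ is the projectivization of a vector bundle on $B^{\circ}\neq\emptyset$.
So it is smooth, irreducible and unirational. Its dimension is $103, 71, 75$ respectively, that is,
\[
\dim I=\dim|\Oh_P(e)|+n\dim\G.
\]
The hypotheses are open conditions,
and the symmetries of the configuration act transitively on the curves and on the nodes.
After shrinking $I$, they therefore hold for all curves and all nodes.

Each $S_i$ is a rational surface, and adjunction gives $C_i^2=r-1$.
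So the linear system $|C_i|$ on $S_i$ has dimension $r$, and its general member is a standard curve.
We claim that the map $I\to|\Oh_P(e)|\times\G^n$ has finite fibers.
Given $Y$ and the $g_i$, there are finitely many choices for the nodes,
and countably many for the classes of the $C_i$ in $\mathrm{Pic}(S_i)$.
Since $C_i^2=r-1$, the curve $C_i$ is determined by its class and its $r$ nodes. This proves the claim.

Let $I'\to I$ be the $(\proj^r)^n$-bundle parametrizing the additional choice of $C_i'\in|C_i|$ for all $i$.
It is a product of projectivized vector bundles, hence unirational.
Since a general $C_i'$ determines $g_i$, the map sending a point of $I'$ to $(Y,C_1',\dots,C_n')$ is generically finite.
As $\dim I'=\dim\Hi_n$, it dominates $\Hi_n$.
\end{proof}


\section{Lehn-Lehn-Sorger-van Straten eightfolds}\label{sec:LLSS}

In this section we verify the hypothesis of Proposition \ref{prop:unirational} in the LLSS case.

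\begin{lemma}\label{lem:quadrics}
The restriction of quadratic forms to $Z$ is a bijection onto $H^0(\Oh_Z(2))$ when
\begin{enumerate}
\item $Z\subset\proj^4$ is the union of two general twisted cubics and a general point,
\item $Z\subset\proj^5$ is the union of three general twisted cubics.
\end{enumerate}
\end{lemma}

\begin{proof}
Both spaces have dimension $15$ in (1) and $21$ in (2), so we prove injectivity.

(1) The spans of the two curves meet in a plane, on which the curves cut six general points.
A quadric through the curves therefore contains this plane.
Since a twisted cubic lies on no reducible quadric surface, the quadric is the union of the two spans.
This misses a general point.

(2) Write $\C^6=V_1\oplus V_2\oplus V_3$ with $\dim V_i=2$,
and take general twisted cubics $C_{ij}\subset\proj(V_i\oplus V_j)$.
No quadric surface contains a twisted cubic and a line disjoint from it.
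So the net of quadrics of $C_{ij}$ restricts isomorphically to $\mathrm{Sym}^2V_i^{\vee}$ and to $\mathrm{Sym}^2V_j^{\vee}$,
and defines an isomorphism $\phi_{ij}$ from the former to the latter.
A quadric through the three curves restricts on $V_1$ to a fixed vector of $\phi_{31}\phi_{23}\phi_{12}$.
Moving $C_{12}$ by a homothety of $V_2$ multiplies $\phi_{12}$ by an arbitrary nonzero scalar,
so we may assume that the only fixed vector is $0$.
Then the quadric vanishes on every $V_i\oplus V_j$, hence identically.
\end{proof}

\begin{proposition}\label{prop:LLSS}
In the LLSS case, $\Hi_6$ is unirational.
\end{proposition}

\begin{proof}
Fix $\proj^4=\{x_5=0\}$ and $\proj^3=\{x_4=x_5=0\}$.
Take general twisted cubics $C_1\subset\proj^3$ and $C_3,C_5\subset\proj^4$, and general points
\[
p_6,p_1\in C_1,\quad p_2,p_3\in C_3,\quad p_4,p_5\in C_5,\quad q_2,q_6\in\proj^3,\quad q_4\in\proj^4.
\]
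For $i=2,4,6$, let $C_i\subset\proj^5$ be a general twisted cubic with $C_i\cap\proj^4=\{p_{i-1},p_i,q_i\}$.
This defines a hexagon $D$.
The nine points are general in $\proj^4$, except that four of them lie in the fixed $\proj^3$,
which is no restriction up to projective equivalence.
So Lemma \ref{lem:quadrics} (2) applies to $C_2\cup C_4\cup C_6$.

Let $s\in H^0(\Oh_D(3))$. We reduce $s$ to zero by subtracting cubic forms in three steps.
The part of $D$ in $\proj^3$ consists of $C_1$ and eight general points,
namely $q_2$, $q_6$ and $(C_3\cup C_5)\cap\proj^3$.
It imposes $18$ independent conditions on the $20$-dimensional space of cubic forms on $\proj^3$.
So we may assume that $s$ vanishes on it.
Then $s$ is divisible by $x_4$ on $C_3\cup C_5\cup\{q_4\}$.
By Lemma \ref{lem:quadrics} (1), after subtracting a multiple of $x_4$ we may assume that $s$ vanishes there too.
Now $s$ is divisible by $x_5$ on $C_2\cup C_4\cup C_6$,
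and by Lemma \ref{lem:quadrics} (2) it is the restriction of a multiple of $x_5$.
Hence $D\in B^{\circ}$.

The last two steps also show that every cubic surface through $C_1$ and the eight points
is the section $S_1$ of a cubic fourfold $Y$ containing $D$.
As the points are general, we may take for $S_1$ a general cubic surface through $C_1$, with $q_2$ a general point on it.
Then $S_1$ is smooth and $q_2$ lies on none of its lines.
Since $\langle C_1\rangle\cap\langle C_2\rangle$ is the line through $p_1$ and $q_2$, the set $S_1\cap S_2$ is finite.
Proposition \ref{prop:unirational} applies.
\end{proof}

Thus $\F_n$ and $\M_n$ are unirational for $n\leq 6$, and the LLSS column of Theorem \ref{thm:main} is proved.


\section{Double EPW series}\label{sec:EPW}

We treat the double EPW sextics ($d=2$) and the double EPW cubes ($d=3$) together.

\subsection{Unirationality}

We verify the hypothesis of Proposition \ref{prop:unirational} near a reducible fourfold.
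Let $W=\{\ell=0\}$ and $W'=\{\ell'=0\}$ be general hyperplane sections of $P$.
Then $T=W\cap W'\subset\proj^6$ is a quintic del Pezzo threefold, with $h^0(\Oh_T(2))=23$.
We use only those $g\in\G$ for which $\Sigma_g$, $\Sigma_g\cap W$, $\Sigma_g\cap W'$ and
\[
R_g=\Sigma_g\cap T
\]
are smooth transversal intersections.
By Kleiman's theorem they form a dense open set, and $R_g$ is a standard curve.

Any $d$ points of $G(2,5)$ lie on some $\Omega_g$.
Every $\Omega_g\cap T$ is a curve, because $T$ contains no surface of degree $\leq 3$.
Since $\dim\G+d=3d$, it follows that $d$ general points on a general $R_g$ are $d$ general points of $T$.
The hyperplane sections of $\Sigma_g\cap W$ through these points form a pencil containing $R_g$.

We consider three kinds of pairs:
\emph{pairs in $W$} and \emph{pairs in $W'$}, where both curves lie in that fourfold,
and \emph{mixed pairs}, with one curve in $W$ and the other in $W'$.
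The description in \S\ref{sec:curves} shows that each kind forms an irreducible family.
We allow a curve to be equal to $R_g$.

A general mixed pair cuts $2d-1$ general points on $T$, one of which is the node.
A general pair in $W$ cuts $2d$ general points on $T$, and its parameters $g,g'$ are general.
Indeed, for general $g,g'$ the surface $\Omega_g\cap\Omega_{g'}$ is a plane or a quadric.
It meets each of $W$ and $W'$ in a nonempty finite set, and misses $T$.
If $p$ is one of its points on $W$, every hyperplane section of $R_g$
is cut out by a hyperplane section of $\Sigma_g\cap W$ through $p$, and likewise for $g'$.

Let $B'\subset B$ be the irreducible locus of configurations consisting of
\begin{itemize}
\item two pairs in $W$ and two pairs in $W'$, when $d=2$;
\item a pair in $W$, a pair in $W'$ and a mixed pair, when $d=3$.
\end{itemize}

\begin{lemma}\label{lem:independent}
A general point of $B'$ lies in $B^{\circ}$.
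\end{lemma}

\begin{proof}
It suffices to find one such point.
Specialize one pair in $W$ to $R\cup E_1$, where $R=R_g$ for a general $g$,
and $E_1$ is a general standard curve of $W$ through a general point of $R$.
In the same way specialize one pair in $W'$ to $R'\cup E_1'$. Keep the other pairs general. Then
\[
D=R\cup R'\cup E\cup E',
\]
where $E$ and $E'$ consist of the remaining curves in $W$ and in $W'$.
We have $E=E_1\sqcup E_2$, where $E_2$ is a pair of conics ($d=2$) or a twisted cubic ($d=3$).
In both cases $h^0(\Oh_E(1))=8$, and $E$ cuts six general points on $T$.

We claim that $E$ spans $\langle W\rangle=\proj^7$.
The curve $E_2$ and the $d$ points of $E_1\cap T$ span a hyperplane of $\proj^7$,
which meets $\langle T\rangle$ in the span of the six points.
Move $E_1$ in its pencil through $E_1\cap T$, and let $R_{g_1}$ be the member lying in $T$.
If $E_1$ stayed in that hyperplane, $R_{g_1}$ would lie in the span of the six points.
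This is impossible, because $\langle R_{g_1}\rangle=\proj^d$ and the $6-d$ general points of $E_2\cap T$ span $\proj^6$.
Hence every section of $\Oh_E(1)$ is the restriction of a linear form. The same holds for $E'$.

Next, $\langle\Omega_g\rangle\cap\langle\Omega_{g'}\rangle$ is a $\proj^d$ for general $g,g'$.
So $\langle R\rangle$ and $\langle R'\rangle$ are disjoint when $d=2$,
and meet in one point outside $T$ when $d=3$.
Since $R$ and $R'$ are projectively normal and cut out by quadrics in their spans,
they impose $2(2d+1)$ independent conditions on quadrics.
The part of $D$ in $T$ consists of $R$, $R'$ and general points of $T$.
The number of these points is $1+1+4+4=10$ when $d=2$, and $2+2+5=9$ when $d=3$.
The total number of conditions is $20$ or $23$, which does not exceed $h^0(\Oh_T(2))$.
So they are independent.

Now let $s\in H^0(\Oh_D(2))$.
After subtracting a quadratic form, we may assume that $s$ vanishes on the part of $D$ in $T$.
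Then $s|_E=\ell'u$ and $s|_{E'}=\ell u'$ for linear forms $u,u'$,
and $s$ is the restriction of $\ell'u+\ell u'$.
\end{proof}

\begin{proposition}\label{prop:EPW}
In the OG and IKKR cases, $\Hi_n$ is unirational.
\end{proposition}

\begin{proof}
Let $D$ be a general point of $B'$, and put $Y_0=\{\ell\ell'=0\}$.
Then $(D,Y_0)\in I$ by Lemma \ref{lem:independent}.
The curve $D$ cuts $16$ or $17$ general points on $T$.
Let $Q$ be a general quadratic form vanishing at these points.

We first show that $D$ follows the deformation $\ell\ell'+\varepsilon Q=0$ to first order.
On a component $C\subset W$ we can write $Q|_C=\ell'u_C$ with $u_C\in H^0(\Oh_C(1))$.
What we need is a first-order deformation of $C$ whose image in $H^0(N_{W/P}|_C)=H^0(\Oh_C(1))$ is $-u_C$.
It exists, because $C$ is cut out in $\Sigma_g$ by $\ell$ and another linear form,
and we may replace $\ell$ by $\ell+\varepsilon u_C$.
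The components in $W'$ are treated symmetrically.

It remains to preserve the node $p$ of each pair.
Choose $\xi\in T_pP$ such that, for each of the two components $C$,
we have $d\ell(\xi)=-u_C(p)$ if $C\subset W$, and $d\ell'(\xi)=-u_C(p)$ if $C\subset W'$.
For a mixed pair these two conditions are independent.
For a pair in $W$ they coincide, since $u_C(p)=Q(p)/\ell'(p)$, and similarly for a pair in $W'$.
If $C\subset W$, the displacement of $p$ under the above deformation of $C$ differs from $\xi$ by a vector of $T_pW$.
The variety of pointed standard curves in $W$ is an open set in a tower of locally trivial fibrations over $W$.
So this difference can be corrected by a deformation of $(C,p)$ inside $W$,
which does not change the image in $H^0(N_{W/P}|_C)$.
The same applies to $W'$, and we obtain a tangent vector to $I$ at $(D,Y_0)$.

Since $I$ is smooth, there is an analytic arc $(D_{\varepsilon},Y_{\varepsilon})$ in $I$ with
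\[
Y_{\varepsilon}=\{\,\ell\ell'+\varepsilon Q+O(\varepsilon^2)=0\,\}.
\]
Let $C_i\cup C_j$ be a pair of $D$ in $W$, and put $g=g_i$.
The set $\Sigma_{g_i}\cap\Sigma_{g_j}\cap Y_0$ is finite, so $S_i\cap S_j$ is finite for small $\varepsilon$.

At $\varepsilon=0$, the surface $S_i$ is the union of two smooth surfaces meeting transversally along $R_g$.
Since the points of $D\cap T$ are general,
$Q$ is general among the quadratic forms vanishing at the $d$ points of $C_i\cap T$.
Hence $Q|_{R_g}$ has only simple zeros.
Near a point of $R_g$, take local coordinates $x=\ell$, $y=\ell'$, $z$ on the moving threefold $\Sigma_{g_i}$.
The equation of $S_i$ is $xy+\varepsilon(Q+O(\varepsilon))=0$.
At a singular point with $\varepsilon\neq 0$,
all of $x$, $y$, $Q$ and $\partial Q/\partial z$ are $O(\varepsilon)$.
A limit of such points would be a multiple zero of $Q|_{R_g}$.
Therefore $S_i$ is smooth for small $\varepsilon\neq 0$, and Proposition \ref{prop:unirational} applies.
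\end{proof}

Together with Lemma \ref{lem:ninth}, this shows that $\M_n$ is unirational
for $n\leq 9$ in the OG case and for $n\leq 6$ in the IKKR case.

\subsection{Rational connectedness}

Now let $n\geq 1$ be arbitrary.
Since $\M$ is unirational, Theorem \ref{thm:RC} reduces the rest of Theorem \ref{thm:main} to the following.

\begin{lemma}
$\M_n$ is uniruled for $n\leq 10$ in the OG case, and for $n\leq 7$ in the IKKR case.
\end{lemma}

\begin{proof}
Let $\Pi=LG(\bigwedge^3\C^6)$, with tautological bundle $\mathcal{A}$.
We define a variety $\Theta$, a Lagrangian subbundle $F$ of $\bigwedge^3\C^6\otimes\Oh_{\Theta}$ and an integer $k$ by
\[
\begin{array}{lllll}
\text{OG:} & \Theta=\proj^5, & F_{[v]}=v\wedge\bigwedge^2\C^6, & \det F=\Oh(-6), & k=1,\\[2pt]
\text{IKKR:} & \Theta=G(3,6), & F_{[V]}=\bigwedge^2V\wedge\C^6, & \det F=\Oh(-4), & k=2.
\end{array}
\]
Let $J\subset\Pi\times\Theta$ be the locus where $\dim(A\cap F_t)\geq k$,
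and $J^{\circ}$ the open set where equality holds.
The fibers of $J\to\Theta$ are Schubert varieties.
So $J$ is irreducible, $J^{\circ}$ is smooth, and $J\setminus J^{\circ}$ has codimension $k+1$.

On $J^{\circ}$ we have the rank $k$ bundle $\mathcal{K}=\mathcal{A}\cap F$,
and the normal bundle of $J^{\circ}$ is $\mathrm{Sym}^2\mathcal{K}^{\vee}$.
The symplectic form pairs $\mathcal{A}/\mathcal{K}$ perfectly with $F/\mathcal{K}$.
Hence the line bundle $\mathcal{N}=\det\mathcal{K}^{\vee}\otimes(\det F)^{1/2}$
comes with an $\mathrm{SL}_6$-equivariant isomorphism $\mathcal{N}^{\otimes 2}\simeq\Oh(H)$.
Since $K_{\Theta}=\Oh(-6)=(\det F)^{(k+1)/2}$, adjunction gives
\[
K_{J^{\circ}/\Pi}\simeq\mathcal{N}^{\otimes(k+1)}\sim_{\Q}\frac{k+1}{2}H.
\]

For general $A$, the fiber $J_A$ is integral.
The \'etale double cover of $J_A^{\circ}$ defined by $\mathcal{N}$
is a dense open set of the double EPW sextic or cube $X_A$ (\cite[\S 5]{DK2}).
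Let $\mathcal{N}_i$ be the pullback of $\mathcal{N}$ from the $i$-th factor of $J_n^{\circ}$.
Let $\tilde J$ be the variety of nonzero vectors $\nu_i\in\mathcal{N}_i$ with $\nu_1^2=\cdots=\nu_n^2$,
taken up to a common scalar.
This is an equivariant \'etale cover of $J_n^{\circ}$ of degree $2^{n-1}$.
Its general fiber over $\Pi$ is birational to the quotient of $X_A^n$ by the diagonal covering involution.
So $\tilde J$ is irreducible, and we have a dominant invariant map $\tilde J\dashrightarrow\M_n$
of relative dimension $55-20=35$.
By Lemma \ref{lem:canonical}, $\M_n$ is uniruled when $n(k+1)/2<11$.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.


\end{document}
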